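# Critical Drift Approach to Error-Correcting Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic linear-time algorithm that predicts the waterfall curve of a particular low-density parity-check code on the binary erasure channel. For any degree distribution with a single nondegenerate critical point, we prove that the prediction is asymptotically exact for almost every code. Accuracy $\eta$ costs $O(N\log(1/\eta))$ operations at blocklength $N$, and the guarantee extends to the exponent of exponentially small failure probabilities. The curve is Gaussian, with a code-dependent center and a width that we find in closed form. For irregular codes it is strictly narrower than the known ensemble-average curve.

## 1 Introduction

A communication system uses one particular code of finite length, and its designer needs to know how often that code fails. Yedidia and Bouchaud [1] addressed this problem with a renormalization group algorithm that estimates the failure rate of each bit under belief propagation (BP) decoding. Their algorithm is exact on trees, but has no error bound on graphs with loops.

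Rigorous work has since followed two routes. The first keeps the particular code. Projection algebra [2] is exact but exponentially expensive. The tree-based upper bounds of Wang, Kulkarni and Poor [3] capture the order of the error floor at lengths up to a few hundred. Neither has an efficient version with guaranteed accuracy in the waterfall region. Direct simulation needs about $\eta^{-2}$ decodings for accuracy $\eta$, and about $1/F$ decodings to detect a failure probability $F$.

The second route averages over an ensemble of codes. On the erasure channel the average can be computed exactly [4], and Amraoui, Montanari, Richardson and Urbanke [5] proved that it follows a Gaussian scaling law of width $\alpha/\sqrt N$. The constant $\alpha$ was found in [6, 7]. Dembo and Montanari [8] proved a further threshold shift of order $N^{-2/3}$ for ensembles with Poisson check degrees. These results do not determine the curve of an individual code. The concentration theorem [9] does not supply it either, because that theorem fixes the number of iterations, while near threshold the number needed diverges.

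Our goal is to assess the particular code, as in [1], with a proof of accuracy throughout the waterfall. We obtain a scaling law for individual codes, together with a fast algorithm for its parameters. For irregular codes, we also show that no prediction based on the degree distribution alone can be asymptotically correct, not even the exact ensemble average.

Several of our ideas have precedents. Sample-dependent critical points are familiar in disordered systems [11]. Typical and average error exponents of optimal decoding have been compared by the cavity method [12]. Message variances were computed on trees in [6], and local approximation gives central limit theorems for cores away from criticality [13].

Section 2 reviews density evolution. Section 3 presents the algorithm and the two theorems, which are proved in sections 4 and 5. Section 6 discusses code design and the limits of the results.

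## 2 Density evolution for the binary erasure channel

### 2.1 Codes and decoding

Fix polynomials $\lambda(y)=\sum_{d\ge2}\lambda_dy^{d-1}$ and $\rho(y)=\sum_{d\ge2}\rho_dy^{d-1}$. Here $\lambda_d$ and $\rho_d$ are the fractions of edges attached to variable and check nodes of degree $d$. The Tanner graph $G$ has $N$ variable nodes and $n=\bar dN$ edges, and is formed by matching variable and check sockets uniformly at random. We let $N$ grow through values for which all node counts are integers. The ensemble is *regular* if $\lambda$ and $\rho$ are both monomials.

Each bit is erased independently with probability $x$, and BP runs until it stops. Equivalently, the *peeling* decoder deletes the received bits and then repeatedly deletes a bit attached to a check of residual degree one [10]. We write $b_i(x)$ for the probability that bit $i$ of the given graph is never recovered.

### 2.2 Density evolution on a given graph

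For an edge $e$ joining variable $i$ to check $a$, density evolution iterates

$$p_e^s=x\prod_{e'\in\partial i\setminus e}q_{e'}^s,\qquad q_e^{s+1}=1-\prod_{e'\in\partial a\setminus e}(1-p_{e'}^s).\tag{1}$$

If $q^0\equiv1$ and the relevant neighborhood is a tree, these are the erasure probabilities of the BP messages.

### 2.3 The ensemble average

Averaging (1) over random trees gives the map $f(y,x)=1-\rho(1-x\lambda(y))$. We assume that the threshold $x_c$ comes from a single nondegenerate critical point $q\in(0,1)$. That is, $f(y,x_c)<y$ on $(0,1]\setminus\{q\}$, and

$$f(q,x_c)=q,\qquad \partial_y^2f(q,x_c)<0,\qquad \partial_yf(0,x_c)<1 .$$

This covers all regular ensembles with both degrees at least three, and it allows variable nodes of degree two. Put

$$p=x_c\lambda(q),\quad \bar p=1-p,\quad \bar q=1-q,\quad \kappa=\rho'(\bar p).$$

Then $x_c<1$ and $\kappa x_c\lambda'(q)=1$.

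A decoder stuck at the critical point leaves a fraction $\nu=\bar d\,x_c\sum_d\lambda_dq^d/d$ of the bits erased. Fix $\gamma\in(0,\nu)$. As in [5], we separate the waterfall from the error floor by calling it a *failure* when at least $\gamma N$ bits remain erased. Let $F_G(x)$ be the failure probability of the graph $G$, and let $\Phi$ be the standard normal distribution function.

The ensemble scaling law [5] states that, for each fixed $a$,

$$\mathbb E\,F_G(x_c+a/\sqrt N)\to\Phi(a/\alpha).\tag{2}$$

By [7, Corollary 1],

$$\bar d\,\kappa^2\lambda(q)^2\alpha^2=H+\kappa(1-2p\bar q),\tag{3}$$

where

$$H=\kappa^2\big[p^2-x_c^2\lambda(q^2)-x_c^2q^2\lambda'(q^2)\big]+\bar q^2-\rho(\bar p^2)-\bar p^2\rho'(\bar p^2).$$

### 2.4 Local statistics

A *local statistic* is a sum, over nodes or edges, of a bounded function of a neighborhood of fixed radius. The function may also depend on the erasures there. We use two standard facts [9].

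- The neighborhoods of one or two random edges are within total variation distance $O(1/n)$ of independent random trees with degree laws $\lambda$ and $\rho$.
- A local statistic deviates from its mean by $u\sqrt n$ with probability at most $2e^{-cu^2}$, where $c>0$ depends on the statistic.

## 3 The critical drift approach

### 3.1 Intuition

Start (1) with every message at the critical value $q$, and with $x=x_c$. On average over the ensemble, nothing moves. On a particular graph, the messages adjust to their neighborhoods, and their mean then drifts at a speed of order $N^{-1/2}$. Changing $x$ by $\Delta x$ would add a drift of $\kappa\lambda(q)\Delta x$. The observed drift should therefore measure how far this graph's threshold lies from $x_c$. The randomness of the erasures then smooths that threshold into a Gaussian curve.

### 3.2 The algorithm and its accuracy

First compute, once for the degree distribution, the solution with $m\in[q^2,q]$ of

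$$m=2q-1+\rho(m'),\qquad m'=1-2p+x_c^2\lambda(m).\tag{4}$$

Section 5.2 shows that it is unique and can be found by iteration. Put $\theta_V=x_c^2\lambda'(m)$, $\theta_C=\rho'(m')$ and

$$\boxed{\ \sigma^2=\frac{(\kappa-\theta_C)(1-\kappa\theta_V)}{\bar d\,\kappa^2\lambda(q)^2\,(1-\theta_V\theta_C)}\ }\tag{5}$$

Given a graph $G$ and a depth $\ell$, proceed as follows.

1. Set $x=x_c$ and $q_e^0=q$ on every edge. Iterate (1) $\ell+1$ times.
2. Compute the drift and the threshold estimate
$$S_\ell=\sum_e(q_e^\ell-q_e^{\ell+1}),\qquad \hat x_\ell=x_c+\frac{S_\ell}{n\kappa\lambda(q)}.$$
3. For each bit, compute $\beta_i=x_c\prod_{e\in\partial i}q_e^\ell$.
4. With $z=\sqrt N(x-\hat x_\ell)/\sigma$, predict $F_G(x)\approx\Phi(z)$ and $b_i(x)\approx\beta_i\Phi(z)$.

This takes $O(N\ell)$ arithmetic operations and serves all bits and all $x$ at once.

**Theorem 1.** *There is a constant $K=K(\lambda,\rho)$ with the following property. For every $\eta\in(0,\frac12)$ and $\ell\ge K\log(1/\eta)$, there are $w>0$ and $N_0$ such that, for $N\ge N_0$, at least a fraction $1-\eta$ of the graphs satisfy*

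$$\big|\Phi^{-1}(F_G(x))-z\big|\le\eta(1+|z|)\tag{6}$$

*and*

$$\frac1N\sum_i\big|b_i(x)-\beta_i\Phi(z)\big|\le\eta\tag{7}$$

*simultaneously for all $x$ with $|x-x_c|\le w$.*

The width $w$ does not shrink with $N$. For large negative $z$, (6) gives $\ln F_G(x)=-(1+O(\eta))z^2/2$, down to probabilities exponentially small in $N$. Since $\eta$ is arbitrary, the theorem also applies within any class of graphs whose probability stays bounded away from zero. An example is the class of graphs without short loops used in [1].

**Theorem 2.** *The number $\tau^2=\alpha^2-\sigma^2$ is zero for regular ensembles and strictly positive for irregular ones. Let $Z$ be standard normal. As $N\to\infty$ and then $\ell\to\infty$, $\sqrt N(\hat x_\ell-x_c)$ converges in law to $\tau Z$. Moreover, for each fixed $a$,*

$$F_G(x_c+a/\sqrt N)\ \to\ \Phi\big((a-\tau Z)/\sigma\big)\quad\text{in law.}\tag{8}$$

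### 3.3 Two simple examples

For a $(d_v,d_c)$ regular code the messages never move, so $\hat x_\ell=x_c$. Here $m=q^2$, $\kappa\theta_V=p/q$ and $\theta_C/\kappa=\bar q/\bar p$. Equation (5) becomes

$$\sigma^2=x_c^2\,\frac{d_v-1}{d_v}\Big(\frac1p-\frac1q\Big),$$

which is the known value of $\alpha^2$ [7]. Thus almost every regular code follows the ensemble curve.

For a code with irregular variable degrees, $p_e^0=x_cq^{d_i-1}$. Already $S_0$ records which degrees meet at each check, and this varies from graph to graph. Later rounds take longer-range correlations into account.

## 4 Reducing decoding to one local statistic

From now on, $K$ and $c$ denote positive constants that depend only on $\lambda$ and $\rho$. A subscript $t$ allows dependence on $t$ and the other fixed parameters, but never on $N$.

### 4.1 The margin of a residual graph

The *profile* $\xi=(v_d,r_j)_{d,j\ge2}$ of a residual graph lists its numbers of variable and check nodes of each degree, divided by $n$. With $\mu=\sum_d dv_d$, the density of degree-one checks is $r_1=\mu-\sum_{j\ge2}jr_j$.

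Averaged over $G$, the residual graph is a uniform matching given its profile. A peeling step changes $n\xi$ by a bounded amount, whose conditional mean is within $O(1/n)$ of the vector field

$$\dot v_d=-\frac{dv_d}{\mu},\qquad \dot r_j=\frac{\sum_d d(d-1)v_d}{\mu^2}\big((j+1)r_{j+1}-jr_j\big).$$

This field is smooth for $\mu>0$, whatever the sign of $r_1$. Among its orbits are the curves $y\mapsto\xi(y,x)$ of [10]. With $\pi=x\lambda(y)$ and $\dot y=-1/\pi$, they are

$$v_d=\frac{\lambda_d}{d}xy^d,\quad r_j=\sum_d\frac{\rho_d}{d}\binom dj\pi^j(1-\pi)^{d-j}\ \ (j\ge2),\quad r_1=\pi\,(y-f(y,x)).\tag{9}$$

On the critical orbit, $r_1$ has a nondegenerate minimum of value zero at $\xi_*=\xi(q,x_c)$. By the implicit function theorem, the orbit through any nearby $\xi$ reaches a unique nearby minimum of $r_1$ after a signed time $T(\xi)$. We call the minimum value $M(\xi)$ the *margin*. Both functions are smooth, $M$ is constant along orbits, and

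$$0\le r_1-M\le KT^2,\qquad \nabla M(\xi_*)=\nabla r_1.\tag{10}$$

Let $q_0=1$ and $q_{t+1}=f(q_t,x_c)$, so that $q_t\downarrow q$. Put $\xi_t=\xi(q_t,x_c)$. For large $t$ we have $M(\xi_t)=0$, and $\delta_t=T(\xi_t)$ is positive and tends to zero. We say that peeling *halts early* if it stops within $3\delta_tn$ steps. For large $t$, an early halt from a profile near $\xi_t$ is a failure.

**Lemma 1.** *Let $t$ be large, and start peeling from a uniform residual graph whose profile $\xi$ lies in a sufficiently small fixed neighborhood of $\xi_t$. For large $n$ and $a\ge K/n$, the following hold outside an event of probability at most $2e^{-cna^2/\delta_t}+e^{-c_tn}$.*

*(i) Peeling either halts early or ends with fewer than $\gamma N$ bits.*

*(ii) It halts early if $M(\xi)<-a$, and does not if $M(\xi)>a$.*

*Proof.* Fix any small tolerance, and shrink the neighborhood accordingly. By the Azuma and Gronwall inequalities, the profile follows the critical orbit to that tolerance, except with probability $e^{-c_tn}$, until peeling stops or fewer than $\gamma N$ bits remain. After time $3\delta_t$, $r_1$ is bounded away from zero on this part of the orbit. This proves (i).

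During the first $3\delta_tn$ steps, the profile stays where $M$ is smooth. Since $M$ is constant along orbits, the increments of $nM$ are bounded by $K$ and have conditional mean $O(1/n)$. By the maximal form of Azuma's inequality, $M$ stays within $a/2$ of its initial value, except with probability $2e^{-cna^2/\delta_t}$.

If $M(\xi)>a$, then $r_1\ge M>0$ throughout, so peeling continues. Suppose instead that $M(\xi)<-a$ and peeling does not halt early. Then $T$ changes sign, so $|T|\le K/n$ at some step. There (10) gives $r_1<0$, which is impossible. ∎

### 4.2 The failure curve of a fixed graph

Now let $\xi$ be the profile after $t$ rounds of BP. These rounds can be carried out as peeling steps, so the residual graph is uniform given $\xi$.

A bit survives exactly when it was erased and all its incoming messages are erasures. A check has residual degree $j\ge2$ exactly when $j$ of its incoming messages are erasures. Hence the coordinates of $n\xi$ are local statistics. The mean of $\xi$ is within $O_t(1/n)$ of $\xi(y,x)$, where $y$ is the $t$-th iterate of $f(\cdot,x)$ from $1$. Define

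$$W=\frac{\nabla M(\xi_t)\cdot(\xi-\xi_t)}{p\kappa\lambda(q)},\qquad x_t(G)=x_c+\mathbb E_{x_c}[W\mid G].$$

Both $\mathbb E_x[W\mid G]$ and $N\operatorname{Var}_x(W\mid G)$ are averages of local functions of $G$. These functions are polynomials in $x$ with bounded degrees and coefficients. So both quantities, and their $x$-derivatives, converge in probability to constants. Let $\sigma_t^2$ be the limit of the second at $x_c$.

By (9), $M(\xi(y,x))$ is the local minimum over $y'$ of $x\lambda(y')(y'-f(y',x))$. Its derivative at $x_c$ is $-p\kappa\lambda(q)$. Therefore $\partial_x\mathbb E_x[W\mid G]\to-1$ at $x_c$. The Cramér–Rao inequality for $N$ independent erasures then gives

$$\sigma_t^2\ge x_c(1-x_c).\tag{11}$$

Write $\zeta=1+\sqrt N|x-x_c|$. Let $\beta_i^t$ be the probability, given $G$, that bit $i$ survives $t$ rounds at $x_c$.

**Lemma 2.** *Fix $R,\varepsilon>0$. For each large $t$ there is $w>0$ such that, for large $N$, the following holds with probability at least $1-\varepsilon$. If $\sqrt N|x_t-x_c|\le R$, then for all $|x-x_c|\le w$,*

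$$\Big|\Phi^{-1}(F_G(x))-\frac{\sqrt N(x-x_t)}{\sigma_t}\Big|\le\varepsilon\zeta,\qquad \frac1N\sum_i|b_i(x)-\beta_i^tF_G(x)|\le\gamma+\varepsilon .$$

*Proof.* It suffices to prove this with $K\varepsilon$ in place of $\varepsilon$, for $\varepsilon<1$.

*The sign of $W$ decides the outcome.* Call an outcome *good* if conclusion (i) of Lemma 1 holds and

$$W\le-\varepsilon\zeta/\sqrt N\ \Longrightarrow\ \text{failure}\ \Longrightarrow\ W\le\varepsilon\zeta/\sqrt N.$$

Let $L$ be a large constant, chosen before $t$. By section 2.4, $|\xi-\xi_t|\le K_t\zeta/\sqrt N$ except with probability $\frac13e^{-L\zeta^2}$. On that event,

$$|M(\xi)-p\kappa\lambda(q)W|\le K_t\zeta^2/N .$$

Because $\zeta/\sqrt N\le w+N^{-1/2}$, the right side is an arbitrarily small multiple of $\varepsilon\zeta/\sqrt N$ for small $w$ and large $N$.

Apply Lemma 1 with $a=\frac12p\kappa\lambda(q)\varepsilon\zeta/\sqrt N$. Its first error term is $2e^{-c\varepsilon^2\zeta^2/\delta_t}$, which is at most $\frac13e^{-L\zeta^2}$ for large $t$. Its second obeys the same bound once $w$ is small. Hence $\Pr_x(\text{not good})\le e^{-L\zeta^2}$.

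Now apply Markov's inequality at each grid point $x_c+k\varepsilon/\sqrt N$ in the interval. We obtain

$$\Pr\nolimits_x(\text{not good}\mid G)\le e^{-L\zeta^2/2}\tag{12}$$

at all of them, except on graphs of total probability $\sum_ke^{-L(1+\varepsilon|k|)^2/2}$. This is less than $\varepsilon$ for large $L$.

*Given $G$, the statistic $W$ is nearly Gaussian.* Consider a sum of $k$ variables, each bounded by $A$, with a dependency graph of maximum degree $\Delta$. Its $r$-th cumulant has absolute value at most $2^{r-1}r^{r-2}k(\Delta+1)^{r-1}A^r$ [14, section 9]. Given $G$, this applies to $nW$ with $k=O(N)$ and $A,\Delta=O_t(1)$.

Let $W^\circ$ be $W$ standardized given $G$. Its cumulant generating function therefore has second derivative $1+O_t(|u|/\sqrt N)$ for $|u|\le c_t\sqrt N$. This gives a central limit theorem. Chernoff's bound, together with Chebyshev's inequality under the exponential tilt of mean $y+2$, also gives

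$$\ln\Pr\nolimits_x(\pm W^\circ>y\mid G)=-y^2/2+O_t(1+y+y^3/\sqrt N),\qquad 0\le y\le c_t\sqrt N.$$

Use the limit theorem for bounded $|y|$ and the tail estimate for large $|y|$. It follows that $\Phi^{-1}(\Pr_x(W^\circ\le y\mid G))-y$ is an arbitrarily small multiple of $1+|y|$ when $|y|/\sqrt N$ is small and $N$ is large.

The conditional mean of $W$ is $x_t-x+(o(1)+O_t(w))|x-x_c|$. Its conditional variance is $(\sigma_t^2+o(1)+O_t(w))/N$. Here $o(1)$ tends to zero in probability, uniformly in $x$. With (11), we get

$$\Big|\Phi^{-1}\big(\Pr\nolimits_x(W\le\pm\varepsilon\zeta/\sqrt N\mid G)\big)-\frac{\sqrt N(x-x_t)}{\sigma_t}\Big|\le K\varepsilon\zeta .$$

*Combining the estimates.* By (11), every argument $y$ of $\Phi$ that occurs here satisfies $|y|\le K(1+R)\zeta$. For such $y$,

$$\Phi(y+\varepsilon\zeta)-\Phi(y)\ge e^{-L\zeta^2/2},$$

provided $L$ is large in terms of $R$ and $\varepsilon$ alone. Thus (12) costs only a further $\varepsilon\zeta$, and the first claim holds on the grid. Monotonicity of $F_G$ extends it to all $x$, after shrinking $w$.

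*Individual bits.* Let $I_i$ indicate that bit $i$ survives $t$ rounds. On a good outcome, the final erasure indicators differ from $I_i\mathbf 1_{\rm failure}$ in at most $\gamma N+3\delta_tn$ places. Given $G$, the covariance matrix of the $I_i$ has norm $O_t(1)$. Hence

$$\sum_i\operatorname{Cov}(I_i,\mathbf 1_{\rm failure}\mid G)^2=O_t(1).$$

Also $\mathbb E_x[I_i\mid G]=\beta_i^t+O_t(w)$. This proves the second claim on the grid. It extends to all $x$ because each $b_i$ is monotone and $F_G'\le K\sqrt N$, again by Cramér–Rao. ∎

## 5 The dependence on the graph

It remains to show that the algorithm computes $x_t$, and that $\sigma_t\to\sigma$.

### 5.1 Switching two edges

Cutting an edge of the limiting tree leaves two independent half-trees. One, $V$, is rooted at a variable node, and the other, $C$, at a check node. We write $\|\cdot\|$ for the $L^2$ norm.

A local statistic $S$ of $G$ has *kernel* $\Psi(V,C)$ if, on a tree, its summands near the edge add up to $\Psi$, plus a function of $V$ alone, plus a function of $C$ alone. Exchanging the check ends of two distant edges then decreases $S$ by

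$$\Psi(V,C)+\Psi(V',C')-\Psi(V,C')-\Psi(V',C).\tag{13}$$

For an edge $e$ of $G$, let $V_e$ and $C_e$ be the two halves of its computation tree.

**Lemma 3.** *We have $\limsup\operatorname{Var}(S)/n\le\|\Psi\|^2$. If $D=\sum_eg(V_e)h(C_e)$, where $g$ and $h$ are bounded local functions of mean zero on the tree, then*

$$\operatorname{Cov}(D,S)/n\to\mathbb E[g(V)h(C)\Psi(V,C)].$$

*Proof.* Center $S$, and let $S'$ be its value after switching two independent uniform edges $e,e'$. The random transposition walk has spectral gap $2/n$ [15], so $\operatorname{Var}S\le\frac n4\mathbb E(S-S')^2$. The second moment of (13) is at most $4\|\Psi\|^2$. This proves the first claim.

Put $U=(g(V_e)-g(V_{e'}))(h(C_e)-h(C_{e'}))$. The switch preserves the law of the graph, and it reverses the sign of $U$ outside an event of probability $O(1/n)$. Since $\mathbb ES^4=O(n^2)$, Hölder's inequality and (13) give

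$$\mathbb E[US]=\tfrac12\mathbb E[U(S-S')]+o(1)\to2\,\mathbb E[gh\Psi].$$

On the other hand, $\mathbb E[U\mid G]=2D/n-2\bar g\bar h$, where the bars denote edge averages. Both averages are $O(n^{-1/2})$ in $L^4$, so $\mathbb E[\bar g\bar hS]\to0$. ∎

### 5.2 Messages on the tree

Run (1) at $x_c$, and let $P^s(V)$ and $Q^s(C)$ be the messages leaving the half-trees. We need three runs.

- The *decoder run* starts from $Q^0=1$. It decreases to limits $P,Q$, whose means are $p,q$.
- The *stationary run* has $P^s=P$ and $Q^s=Q$.
- The *critical run* starts from $Q^0=q$, as in the algorithm.

By multilinearity, $Q^s$ in the critical run is the conditional expectation of $Q$ given the degrees in the first $2s$ generations. Its second moment evolves by the map (4). On $[q^2,q]$ that map has derivative at most $x_c^2\lambda'(q)\kappa=x_c$. Hence its fixed point there is unique, $m=\mathbb EQ^2$ and $m'=\mathbb E(1-P)^2$. In the critical run we also get

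$$\|Q^s-Q\|^2=m-\mathbb E(Q^s)^2\le x_c^s.\tag{14}$$

Let $C_k$ be the children of the root of $V$, and $V_k$ those of the root of $C$. Define

$$(\mathcal V_sa)(V)=x_c\sum_ka(C_k)\prod_{j\ne k}Q^s(C_j),\qquad (\mathcal C_sb)(C)=\sum_kb(V_k)\prod_{j\ne k}(1-P^s(V_j)),$$

and $\mathcal L_s=\mathcal V_s\mathcal C_s$. We omit the subscript for the stationary run. These operators are uniformly bounded on $L^2$. The operator $\mathcal L_s$ multiplies means by $J_s=\partial_yf(\mathbb EQ^s,x_c)$, which equals one at the critical point. Functions of mean zero, however, are contracted.

**Lemma 4.** *In each of the three runs, $\mathbb Eb=0$ implies*

$$\|\mathcal L_s\cdots\mathcal L_{s+k-1}b\|\le Kx_c^{k/2}\|b\|.$$

*Proof.* Independence of the children gives

$$\mathbb E[(\mathcal V_sa)P^u]=x_c^2\lambda'(\mathbb E[Q^sQ^u])\,\mathbb E[aQ^u],\tag{15}$$

$$\|\mathcal V_sa\|^2=x_c^2\lambda'(\|Q^s\|^2)\|a\|^2+x_c^2\lambda''(\|Q^s\|^2)\,\mathbb E[aQ^s]^2 .$$

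The same identities hold for $\mathcal C_s$, with $x_c^2\lambda$, $Q^u$, $P^u$ replaced by $\rho$, $1-P^u$, $1-Q^{u+1}$.

Put $[b]=\sup_u|\mathbb E[bP^u]|\le\|b\|$. All messages lie in $[0,1]$, so $\mathbb E[Q^sQ^u]\le\mathbb EQ^s$, and likewise for $1-P^s$. For $b$ of mean zero, the identities therefore give

$$[\mathcal L_sb]\le x_cJ_s[b],\qquad \|\mathcal L_sb\|^2\le x_cJ_s\|b\|^2+K[b]^2 .$$

In the stationary and critical runs, $J_s=1$. In the decoder run, $J_s\le1$ for all but finitely many $s$, because $q_s\downarrow q$ and $\partial_y^2f(q,x_c)<0$. Iterating the two inequalities bounds the squared norm by $K\|b\|^2\sum_{j\le k}x_c^{k-j}x_c^{2j}\le Kx_c^k\|b\|^2$. ∎

Since $1-\mathcal L1$ has mean zero, the limit $B=\lim_k\mathcal L^k1$ exists. Moreover $\mathcal L^kb\to(\mathbb Eb)B$ for every $b$. Put $A=\mathcal CB$. Then $B=\mathcal VA$, $\mathbb EB=1$ and $\mathbb EA=\kappa$. Define

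$$\Psi_*=B(V)Q(C)+P(V)A(C).$$

### 5.3 The drift measures the margin

**Lemma 5.** *The statistic $S_\ell$ has a kernel within $K(\ell+1)x_c^{\ell/2}$ of $-\Psi_*$. The statistic $n\kappa\lambda(q)(x_t-x_c)$ has a kernel that converges to $-\Psi_*$ as $t\to\infty$.*

*Proof.* On trees, up to constants, both statistics have the form

$$\sum_i\varphi(q_e^t:e\in\partial i)+\sum_a\psi(p_e^t:e\in\partial a),$$

with symmetric multilinear functions $\varphi,\psi$ that depend on the degree. A summand on one side of an edge depends on the other side through a single message, and that dependence is affine. The chain rule therefore gives the kernel $\sum_{s=0}^t(B^sQ^s+P^sA^s)$, where

$$A^t=\partial_e\psi,\qquad B^t=\partial_e\varphi+\mathcal V_tA^t,\qquad A^s=\mathcal C_sB^{s+1},\quad B^s=\mathcal L_sB^{s+1}\quad(s<t).$$

Here $\partial_e$ differentiates the root's summand with respect to the message on the cut edge.

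*The drift.* Use the critical run with $t=\ell$. Then $A^\ell=-\mathcal C_\ell1$, and $B^\ell=1-\mathcal L_\ell1$ has mean zero. With the convention $B^{\ell+1}=-1$,

$$B^s-\mathcal L^{\ell-s}(1-\mathcal L1)=\sum_{u=s}^{\ell}\mathcal L^{u-s}(\mathcal L_u-\mathcal L)B^{u+1}.$$

The operator $\mathcal L_u-\mathcal L$ produces functions of mean zero. By (14) and independence of the children, its norm is at most $Kx_c^{u/2}$. Lemma 4 thus bounds the norm of the right side by

$$K\sum_{u=s}^\ell x_c^{(u-s)/2}x_c^{u/2}x_c^{(\ell-u)/2}\le Kx_c^{\ell/2}.$$

Consequently we may replace every term of the kernel by its stationary version, and extend the sum to infinity, at a total cost of $K(\ell+1)x_c^{\ell/2}$. The $B$ terms then telescope to $1-B$, and the $A$ terms to $-A$. The result is $Q-\Psi_*$. The term $Q$ can be dropped because it depends on $C$ alone.

*The margin.* Use the decoder run and the statistic $n\nabla M(\xi_t)\cdot\mathbb E_{x_c}[\xi\mid G]$. Differentiating (9) shows that

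$$\mathbb EB^t=\nabla M(\xi_t)\cdot\partial_y\xi(q_t,x_c).$$

This is zero because $M$ is constant along orbits. So Lemma 4 bounds the terms geometrically in $t-s$, and we may pass to the limit term by term.

By (10), $\nabla M(\xi_t)\to\nabla r_1$. The limiting summands are therefore

$$\varphi=d\,x_c\prod_eq_e,\qquad \psi=-\sum_ep_e\Big(1-\prod_{e'\ne e}(1-p_{e'})\Big).$$

Hence $A^t\to-Q-\mathcal CP$. Since $\partial_e\varphi\to d\cdot P=P+\mathcal VQ$, we also have $B^t\to P-\mathcal LP$. The $B$ terms telescope to $P-pB$, and the $A$ terms to $-Q-pA$. The limiting kernel is

$$(P-pB)Q-P(Q+pA)=-p\Psi_*.$$

Dividing by $p$ finishes the proof. ∎

Both $\hat x_\ell$ and $x_t$ have mean $x_c+O(1/n)$, by section 2.4. Lemmas 3 and 5 therefore give

$$\limsup_{N\to\infty}\sqrt N\,\|\hat x_\ell-x_t\|\le K(\ell+1)x_c^{\ell/2}+\epsilon_t,\qquad \epsilon_t\to0.\tag{16}$$

### 5.4 Computing the variance

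**Lemma 6.** *The limit $\lim_\ell\lim_NN\operatorname{Var}(\hat x_\ell)$ equals $\alpha^2-\sigma^2$. It vanishes exactly for regular ensembles.*

*Proof.* Write

$$-S_\ell=\sum_i\sum_{e\in\partial i}(\kappa p_e^\ell-q_e^\ell)+\sum_a\sum_{e\in\partial a}(q_e^{\ell+1}-\kappa p_e^\ell).$$

Expand each node's term in its centered incoming messages, $q_e^\ell-q$ or $p_e^\ell-p$. Share each nonconstant monomial equally among the edges that appear in it. Up to a constant, this expresses $-S_\ell$ as

$$\sum_eg(V_e)(q_e^\ell-q)+\sum_e(p_e^\ell-p)h(C_e).$$

The linear coefficients are $\kappa x_c(d-1)q^{d-2}-1$ and $(d-1)\bar p^{\,d-2}-\kappa$. They average to zero under $\lambda$ and $\rho$ respectively. Hence $g$ and $h$ have mean zero. By Lemmas 3 and 5,

$$\lim_\ell\lim_N\operatorname{Var}(S_\ell)/n=I_V+I_C,\qquad I_V=\mathbb E[g\,(Q-q)\Psi_*],\quad I_C=\mathbb E[(P-p)\,h\,\Psi_*],$$

where $g$ and $h$ now use the stationary messages.

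Put $X=\mathbb E[AQ]$ and $X'=\mathbb E[B(1-P)]$. Around a variable node of degree $d$ there are independent pairs $(Q_k,A_k)$, and outgoing messages $P_k=x_c\prod_{j\ne k}Q_j$. Since $B=\mathcal VA$, we have $\Psi_*=\sum_kA_kP_k$, whichever edge is cut. Averaging over that edge reassembles the shared monomials:

$$\begin{aligned}I_V&=\sum_d\lambda_d\operatorname{Cov}\Big(\sum_j(\kappa P_j-Q_j),\,A_1P_1\Big)\\&=\kappa^2x_c^2\big[\lambda(m)-\lambda(q^2)-q^2\lambda'(q^2)\big]+\kappa q\theta_VX-p(X-\kappa q)-(m-q^2).\end{aligned}$$

The second line follows by separating $j=1$ from $j\ne1$.

Around a check node, write $\bar P_k=1-P_k$ and $\bar Q_k=\prod_{j\ne k}\bar P_j$. There $\Psi_*=B(V)+A(C)-\sum_kB_k\bar Q_k$, and the first two terms contribute nothing. In the same way,

$$\begin{aligned}I_C&=\sum_d\rho_d\operatorname{Cov}\Big(\sum_j(\bar Q_j-\kappa\bar P_j),\,B_1\bar Q_1\Big)\\&=\rho(m')-\rho(\bar p^2)-\bar p^2\rho'(\bar p^2)+\bar p\theta_CX'-\kappa\bar q(X'-\bar p)-\kappa^2(m'-\bar p^2).\end{aligned}$$

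Identity (15) and its check version give $\theta_VX=1-X'$ and $\theta_CX'=\kappa-X$. Hence $X=(\kappa-\theta_C)/(1-\theta_V\theta_C)$. Using these relations and (4),

$$I_V+I_C=H+\kappa(2-2p\bar q)-X-\kappa X'=H+\kappa(1-2p\bar q)-X(1-\kappa\theta_V).$$

Dividing by $\bar d\kappa^2\lambda(q)^2$ and comparing with (3) and (5) proves the formula.

For regular ensembles $S_\ell=0$. Now let the ensemble be irregular. A product of independent factors is a nonzero constant only if each factor is constant. So if either $P$ or $Q$ were constant, both would be. The equations $p=x_cq^{d-1}$ and $\bar q=\bar p^{\,d-1}$ would then fix both degrees. Thus both $P$ and $Q$ are nonconstant.

Suppose the limiting variance were zero. Lemma 3 and the Cauchy–Schwarz inequality would give $\mathbb E[gh\Psi_*]=0$ for all bounded local $g,h$ of mean zero. This means that

$$(B-1)(Q-q)+(P-p)(A-\kappa)=0\quad\text{almost surely.}$$

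Since $V$ and $C$ are independent, $B=B_0+uP$ and $A=A_0-uQ$ for some constants $A_0,B_0,u$.

Some variable degree $d$ is at least three, since otherwise $f$ would be concave and could not satisfy our assumptions. At that degree, $B=\mathcal VA$ reads

$$B_0+u\,d\,x_c\prod_{k=1}^{d-1}Q_k-A_0x_c\sum_{k=1}^{d-1}\prod_{j\ne k}Q_j=0 .$$

A multilinear polynomial that vanishes almost surely on independent nonconstant variables is identically zero. So $B_0=u=0$, which contradicts $\mathbb EB=1$. ∎

### 5.5 Finishing the proofs

*Proof of Theorem 2.* From any sequence of blocklengths, extract a subsequence along which all the variables $\sqrt N(\hat x_\ell-x_c)$ and $\sqrt N(x_t-x_c)$ converge jointly in law. Their second moments converge too, by the tail bound of section 2.4. By (16), the limits converge in $L^2$, as $\ell,t\to\infty$, to a single variable $Y$. It has mean zero and, by Lemma 6, variance $\alpha^2-\sigma^2$.

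Let $s$ be a limit point of $\sigma_t$. By (11), $s\in(0,\infty]$. Averaging Lemma 2 over $G$ and using (2) gives

$$\mathbb E\,\Phi\big((a-Y)/s\big)=\Phi(a/\alpha)\quad\text{for every }a.$$

Thus $s$ is finite, and $Y$ plus an independent centered normal variable of variance $s^2$ is normal with variance $\alpha^2$. Comparing variances gives $s=\sigma$. Dividing characteristic functions shows that $Y$ is normal.

Neither conclusion depends on the subsequence. So $\sigma_t\to\sigma>0$, and Lemmas 2 and 6 give the theorem. ∎

*Proof of Theorem 1.* Let $\eta'$ be a small constant multiple of $\eta$. By (16) and Chebyshev's inequality, $\ell\ge K\log(1/\eta)$ and large $t$ ensure that $\sqrt N|\hat x_\ell-x_t|\le\eta'$, except with probability $\eta'$. Likewise, $\sqrt N|x_t-x_c|\le R$ except with probability $\eta'$, for some $R$ independent of $t$. On these events,

$$\zeta\le2+R+\sigma|z|,\qquad \Big|\frac{\sqrt N(x-x_t)}{\sigma_t}-z\Big|\le\frac{\eta'}{\sigma_t}+\Big|\frac{\sigma}{\sigma_t}-1\Big||z|.$$

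Apply Lemma 2 with $\varepsilon=\eta'/(2+R+\sigma)$ and $t$ large. This gives (6) with $K\eta'$ in place of $\eta$. In particular, $|F_G(x)-\Phi(z)|\le K\eta'$.

Statement (7) does not involve $\gamma$, so we may repeat the argument with $\gamma\le\eta'$. On trees, $\beta_i^t$ and $\beta_i$ are the same product of messages, taken from the decoder run and the critical run. Both runs converge to $Q$. By (14) and Markov's inequality, $N^{-1}\sum_i|\beta_i^t-\beta_i|\le\eta'$ except with probability $\eta'$, for the same range of $\ell$ and for large $t$ and $N$. The second claim of Lemma 2 now gives (7). ∎

## 6 Consequences for the design of codes

For an irregular ensemble, the decomposition $\alpha^2=\sigma^2+\tau^2$ shows that the ensemble curve is a mixture of steeper curves with different centers. The limit in (8) is not constant. No function of $N$, $\lambda$, $\rho$ and $x$ alone can therefore predict $F_G(x)$ with vanishing error. Far below threshold in the scaling window, the average is also pessimistic. It decays like $e^{-a^2/2\alpha^2}$, whereas a typical code's failure probability decays like $e^{-a^2/2\sigma^2}$.

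The algorithm gives a provably valid objective for the kind of search proposed in [1]. Draw a fixed number $k$ of graphs and keep the one with the largest $\hat x_\ell$. By Theorems 1 and 2, in the limit of large $N$ and $\ell$ this moves the waterfall by $\tau\max(Z_1,\dots,Z_k)/\sqrt N$, where the $Z_j$ are independent standard normals. For large $k$ the gain is about $\tau\sqrt{2\ln k/N}$, with no change in degrees or design rate. The constant $\tau$ is small for nearly regular ensembles.

The results have definite limits. They are asymptotic, and we give no numerical values for $N_0$ or $w$. They do not describe the error floor, or resolve the smaller $N^{-2/3}$ shift for an individual code. Unlike the heuristic of [1], they do not extend to hidden nodes or the Gaussian channel. One could also try to raise $\hat x_\ell$ greedily by switching edges, using the kernel of section 5.3 as a gradient. The resulting graphs would be atypical, and we have not proved that the prediction stays accurate for them.
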